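# R-bounded resolvent estimates for the Beris–Edwards system at an arbitrary state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbera and Murata proved R-bounded resolvent estimates in the half-space for the Beris–Edwards system linearized at the isotropic state $Q=0$, with a positive bulk coefficient and the Neumann condition. We prove such estimates for the linearization at every constant local minimizer of the bulk energy, including the nematic states, with the Neumann or the Dirichlet condition. They hold on a full sector of optimal angle, with constants independent of the bulk Hessian, which may be singular. We also treat variable coefficients and bounded and exterior domains, for all $1<q<\infty$. Local well-posedness for large data in the $L^p$–$L^q$ class follows.

## 1. Introduction

### 1.1 The problem

Let $N\ge2$. Let $\mathbb S_0$ be the space of symmetric traceless $N\times N$ matrices and $\pi_0$ the orthogonal projection onto it. We write $(\nabla u)_{il}=\partial_lu_i$. The Beris–Edwards system is
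$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla\mathfrak p+\operatorname{Div}\big(S(Q)^*\mathbb H+\nabla Q\odot\nabla Q\big)=0,\qquad \operatorname{div}u=0,\\
&\partial_tQ+u\cdot\nabla Q=S(Q)\nabla u+\mathbb H,\qquad \mathbb H=\Delta Q-\mathfrak F'(Q).
\end{aligned}\tag{1}
$$
Here $(\nabla Q\odot\nabla Q)_{il}=\partial_iQ:\partial_lQ$, and the bulk energy on $\mathbb S_0$ is $\mathfrak F(Q)=\frac{a_0}2|Q|^2-\frac b3\operatorname{tr}Q^3+\frac c4|Q|^4$. For a matrix $X$ with symmetric and skew parts $X^s,X^a$,
$$S(Q)X=\pi_0\big[\beta X^s+\zeta(X^sQ+QX^s)+X^aQ-QX^a-2\zeta(Q:X)Q\big],$$
where $\zeta\in\mathbb R$ is the tumbling parameter and $\beta=2\zeta/N$.

More generally, let $E$ be a finite-dimensional Euclidean space, $S:\mathbb R^{N\times N}\to E$ a linear map, and $a:E\to E$ symmetric and nonnegative. We write $a>0$ if $a$ is positive definite. After complexifying, we study
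$$
\begin{aligned}
\lambda u-\Delta u+\nabla\mathfrak p+\operatorname{Div}S^*(\Delta-a)Q&=f,\quad \operatorname{div}u=0&&\text{in }\Omega,\\
(\lambda+a-\Delta)Q-S\nabla u&=G&&\text{in }\Omega,\\
u=h,\qquad BQ&=H&&\text{on }\partial\Omega .
\end{aligned}\tag{2}
$$
Here $B=\partial_n^{\,j}$, with $j=0$ (Dirichlet, or strong anchoring) or $j=1$ (Neumann). In $\mathbb R^N_+$ we use $B=\partial_N^{\,j}$. The parameter lies in $\Sigma_\epsilon=\{\lambda\ne0:|\arg\lambda|<\pi-\epsilon\}$.

Linearizing (1) at a constant local minimizer $Q_*$ of $\mathfrak F$ gives (2) with $S=S(Q_*)$ and $a=\mathfrak F''(Q_*)$. At $Q_*=0$ one has $S=S_\beta:=\beta\pi_0$ and $a=a_0I$. At a nematic state $Q_*\neq0$ the coupling is anisotropic, and $a$ has a kernel by rotation invariance.

### 1.2 Known results

For $S=S_\beta$ and scalar $a>0$, Murata and Shibata [MS] treated $\mathbb R^N$. Barbera and Murata treated $\mathbb R^N_+$ with $j=1$ and $\tan\epsilon>|\beta|/\sqrt2$, first for $\lambda$ away from $0$ [BM1] and then for $|\lambda|\le c_0$ [BM2, Theorem 2.3]. Barbera, Murata and Shibata [BMS] combined the two ranges and obtained global solutions for small data.

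For general $Q$ and arbitrary $\zeta$, the results known to me rest on Hilbert space methods.

- Hieber, Hussein and Wrona [HHW] proved maximal $L^p$–$L^2$ regularity in bounded domains, and well-posedness for $N=2,3$ and $p>4/(4-N)$.
- Agresti and Hussein [AH, Proposition 8.14] obtained R-sectoriality for $q$ near $2$.
- Barbera, Georgiev, Murata and Shibata [BGMS] proved large-data local well-posedness in $\mathbb R^N$ and $\mathbb R^N_+$, $N=2,3$, in the $L^2$ setting, with a corollary for $p,q\le2$.

Strong anchoring was studied in $L^2$ in [ADL]. The bounded-domain $L^p$–$L^q$ result of Xiao [X] assumes $\zeta=0$.

### 1.3 New results

Fix $1<q<\infty$. Put
$$k=\lambda^{1/2},\qquad D^1_\lambda=(k,\nabla),\qquad D^2_\lambda=(\lambda,k\nabla,\nabla^2).$$
The operators $D^m_{\lambda+a}$ act componentwise in an eigenbasis of $a$.

**Convention.** Every estimate is asserted for finite families. Given parameters $\lambda_1,\dots,\lambda_n$, with data and a solution for each, we write
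$$\|v\|=\Big\|\Big(\sum_\nu|v_\nu|^2\Big)^{1/2}\Big\|_{L^q},\qquad \lambda v=(\lambda_\nu v_\nu)_\nu .$$
Constants do not depend on $n$ or on the $\lambda_\nu$. By Khintchine's inequality such estimates are R-bounds. The case $n=1$ is the ordinary resolvent estimate.

Define
$$\kappa=\sup\big\{\|S\nabla v\|_{L^2}/\|\nabla v\|_{L^2}:\ 0\ne v\in C_c^\infty(\Omega)^N,\ \operatorname{div}v=0\big\}.$$
For constant $S$, Plancherel's theorem and the cut-off plane waves of §4.2 give
$$\kappa=\max\{|S(v\otimes e)|:\ v,e\in\mathbb R^N,\ |v|=|e|=1,\ v\cdot e=0\}.\tag{3}$$
In particular $\kappa=|\beta|/\sqrt2$ for $S_\beta$.

**Theorem 1.** Let $\Omega=\mathbb R^N_+$, let $S$ be constant, and let $a\ge0$.

**(i)** Let $\arctan\kappa<\epsilon<\pi/2$ and $\lambda\in\Sigma_\epsilon$. Let $f\in L^q$, $G\in W^{1,q}$ and $h,H\in W^{2,q}$, with $h_N=0$, and with $H=0$ if $j=0$. Then (2) has a unique solution $(u,Q,\nabla\mathfrak p)\in W^{2,q}\times W^{3,q}\times L^q$.

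For $j=1$, put $\mathcal M=\|f\|+\|\nabla G\|+\|D_\lambda^2h\|+\|kD^1_\lambda H\|$. Then
$$\|D_\lambda^2u\|+\|\nabla\mathfrak p\|\le C\mathcal M,\tag{4a}$$
$$\|D^2_{\lambda+a}\nabla Q\|\le C\big(\mathcal M+\|D^2_{\lambda+a}H\|\big),\tag{4b}$$
$$\|kD^2_{\lambda+a}Q\|\le C\big(\mathcal M+\|kG\|+\|kD^1_{\lambda+a}H\|\big).\tag{4c}$$
For $j=0$,
$$\|D^2_\lambda u\|+\|\nabla\mathfrak p\|+\|kD^2_{\lambda+a}Q\|+\|\nabla(a-\Delta)Q\|\le C\big(\|f\|+\|D^1_\lambda G\|+\|D^2_\lambda h\|\big).\tag{5}$$
The constant $C$ is independent of $a$.

**(ii)** The angle is optimal: if $0<\epsilon\le\arctan\kappa$, then (4a) and (5) fail on $\Sigma_\epsilon$, for every $a\ge 0$.

**(iii)** For every $\epsilon\in(0,\pi/2)$ there is $\delta>0$, independent of $a$, such that (i) holds for $\lambda\in\Sigma_\epsilon$ with $|\lambda|\le\delta\min\operatorname{spec}a$.

The main theorem of [BM2] follows from the case $S=S_\beta$, $a=a_0I>0$, $j=1$, $|\lambda|\le c_0$; see §4.3. Even in that case Theorem 1 says more. Part (iii) removes the restriction on the angle near the origin, and (4a) does not need the data $\nabla^2H$ and $\lambda^{1/2}H$.

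For other domains, put $J=(1,\nabla)$ if $j=1$, and $J=(1,k,\nabla)$ if $j=0$.

**Theorem 2.** Let $\Omega$ be $\mathbb R^N_+$, or a bounded or exterior domain with $C^3$ boundary. Let $S\in C^1(\overline\Omega)$. If $\Omega$ is unbounded, assume that $S$ has a limit and $\nabla S\to0$ at infinity. Let $a\ge0$, $\arctan\kappa<\epsilon<\pi/2$ and $h=H=0$.

**(a)** There is $r>0$ such that, for $\lambda\in\Sigma_\epsilon$ with $|\lambda|\ge r$, problem (2) is uniquely solvable in the class of Theorem 1, and
$$\|(1,D^2_\lambda)u\|+\|\nabla\mathfrak p\|+\|J(1,D^2_\lambda)Q\|\le C(\|f\|+\|JG\|).\tag{6}$$

**(b)** If $\Omega$ is bounded and $a>0$, this holds on all of $\Sigma_\epsilon\cup\{0\}$.

**(c)** If $\Omega$ is exterior and $S$ is constant, (a) holds for every $r>0$, with $C$ depending on $r$. If moreover $S=S_\beta$ and $a>0$, then on all of $\Sigma_\epsilon$
$$\|\lambda u\|+\|(1,\nabla)\lambda Q\|\le C(\|f\|+\|JG\|).\tag{7}$$

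For $j=1$, let $X_0=L^q_\sigma\times W^{1,q}$ and
$$X_1=\{(u,Q)\in X_0\cap(W^{2,q}\times W^{3,q}):\ u=0,\ \partial_nQ=0\text{ on }\partial\Omega\}.$$

**Corollary 3.** Let $\Omega$ be as in Theorem 2, let $\zeta,a_0,b,c\in\mathbb R$, and let $2<p<\infty$ with $2/p+N/q<2$. For every real initial value in $(X_0,X_1)_{1-1/p,p}$, of any size, there is $T>0$ such that (1) has a unique solution in $W^{1,p}(0,T;X_0)\cap L^p(0,T;X_1)$.

For $q=2$ and $N=2,3$ this is the range of $p$ in [HHW].

**Method and credit.** The unknown $W=\lambda^{1/2}Q$ turns (2) into a symmetric second-order system. We solve that system by layer potentials and invert the boundary matrix with an energy inequality, so no characteristic roots or Lopatinskii determinant are computed. The energy cancellation is the one used in [ADL, HHW]. Proving coercivity of boundary integral operators by energy goes back to Nédélec and Planchard [NP]. We use Volevich's trick as in [SS], and localization in the manner of [FS].

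**Standard tools.** $P$ denotes the Helmholtz projection, which is bounded on $L^q$ for all our domains [FS]. We use three facts about families.

- An inequality between $L^q$ norms of $\lambda$-independent linear expressions extends to families, by Khintchine's inequality. Bounded scalar factors are harmless, and a family may be split into a fixed number of subfamilies.
- Fourier multipliers satisfying Mikhlin's condition uniformly in $\lambda$ are bounded on families. This is the Hilbert space valued Mikhlin theorem [BL, Theorem 6.1.6], applied to a diagonal symbol.
- A holomorphic operator family is R-bounded on compact sets [DHP, §3].

## 2. Reduction to a second-order system

Let $E'\subset E$ be an $a$-invariant subspace, with orthogonal projection $\Theta$. For $U=(u,W)$ with $W$ taking values in $E'$, put
$$\sigma(U)=\nabla u+S^*(S\nabla u-kW).$$
The *reduced system* is
$$
\begin{aligned}
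\lambda u-\operatorname{Div}\sigma(U)+\nabla\mathfrak p&=F_1,\qquad\operatorname{div}u=0,\\
(\lambda+a-\Delta)W-k\Theta S\nabla u&=F_2,\\
u=h,\qquad BW&=\eta\quad\text{on }\partial\Omega.
\end{aligned}\tag{8}
$$

Let $Q_0$ solve $(\lambda+a-\Delta)Q_0=G$, $BQ_0=H$, and let $\Delta_B$ be the Laplacian with the homogeneous boundary condition. The equations for $Q$ in (2) say that
$$Q=Q_0+Q_1,\qquad Q_1=(\lambda+a-\Delta_B)^{-1}S\nabla u .$$
With $W=kQ_1$ we get $(a-\Delta)Q=G-\lambda Q_0+S\nabla u-kW$. Hence (2) is equivalent to (8) with
$$E'=E,\qquad F_1=f+\operatorname{Div}S^*(G-\lambda Q_0),\qquad F_2=0,\qquad\eta=0.\tag{9}$$

Unless stated otherwise, $\arctan\kappa<\epsilon<\pi/2$ and $\lambda\in\Sigma_\epsilon$. Inner products are linear in the first argument.

**Lemma 4.** Let $W,Y$ be vectors in a complex Hilbert space, and let $x,y,w\ge0$ with $|Y|\le\kappa y$. Put
$$b_1=\lambda x^2+y^2+|Y|^2-k(W,Y),\qquad b_2=\lambda|W|^2+w^2-k(Y,W).$$
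Then
$$|\lambda|(x^2+|W|^2)+y^2+w^2\le C_{\epsilon,\kappa}(|b_1|+|b_2|).$$
If $W=0$, this holds for every $\epsilon\in(0,\pi/2)$.

*Proof.* Let $\vartheta=\arg\lambda$ and $M=Y-kW$. Since $e^{i\vartheta}\bar k=k$,
$$b_1+e^{i\vartheta}\overline{b_2}=e^{i\vartheta}(|\lambda|x^2+w^2)+z,$$
where
$$z=y^2+|Y|^2+|kW|^2-2(kW,Y)=y^2+|M|^2+2i\operatorname{Im}(M,Y).$$
We have $|\operatorname{Im}z|\le2\kappa y|M|\le\kappa\operatorname{Re}z$. The arguments of the two summands therefore differ by at most $\pi-\epsilon+\arctan\kappa<\pi$. So the modulus of their sum controls the sum of their moduli. Finally, $|kW|\le|M|+\kappa y$. If $W=0$, then $z\ge0$ and no condition on $\epsilon$ is needed. ∎

## 3. The model problems

**Proposition 5.** Let $\Omega=\mathbb R^N$ or $\mathbb R^N_+$, let $S$ be constant, and assume $|a\Theta|\le K|\lambda|$. Let $F\in L^q$, $\eta\in W^{2-j,q}$, and $h\in W^{2,q}$ with $h_N=0$ on $\partial\Omega$. Then (8) has a unique solution with $U\in W^{2,q}$ and $\nabla\mathfrak p\in L^q$, and
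$$\|D^2_\lambda U\|+\|\nabla\mathfrak p\|\le C_K\big(\|F\|+\|D^2_\lambda h\|+\|D_\lambda^{2-j}\eta\|\big).\tag{10}$$
In $\mathbb R^N$ the boundary data are omitted. The constant depends on $S$ and $a$ only through $K$ and upper bounds for $|S|$ and $\kappa$. If $E'=\{0\}$, every $\epsilon\in(0,\pi/2)$ is allowed.

### Step 1. The whole space

For $\xi\in\mathbb C^N$ with $\xi^2:=\xi\cdot\xi\neq0$, put $\Pi=I-\xi\otimes\xi/\xi^2$ and $Tv=S(v\otimes\xi)$. On $\mathbb C^N\times E'$ define
$$
L(\xi)=\begin{pmatrix}\lambda+\xi^2+\Pi T^tT\Pi& ik\,\Pi T^t\\ -ik\,\Theta T\Pi&\lambda+a+\xi^2\end{pmatrix}.
$$
This matrix commutes with $\operatorname{diag}(\Pi,I)$.

For real $\xi$, pair the two rows of $L(\xi)(u,W)$ with $u$ and $W$. The results are $b_1$ and $b_2$ of Lemma 4, with
$$x=|u|,\quad y=|\xi||u|,\quad Y=iT\Pi u,\quad w^2=((a+|\xi|^2)W,W).$$
By (3), $|Y|\le\kappa y$. Hence
$$|L(\xi)^{-1}|\le C(|\lambda|+|\xi|^2)^{-1},\qquad |\xi^2|\ge c|\xi|^2.\tag{11}$$

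These bounds persist in two complex regions.

- **(I)** $\xi\ne0$ and $|\operatorname{Im}\xi|\le\rho_0|\operatorname{Re}\xi|$, with $\rho_0$ small. Here $|L(\xi)-L(\operatorname{Re}\xi)|\le C\rho_0(|\lambda|+|\xi|^2)$.
- **(II)** $\xi=(\xi',\tau)$ and $|\tau|\ge R_0(|k|+|\xi'|)$, with $R_0$ large. Since $|a\Theta|\le K|\lambda|$, the matrix $\tau^{-2}L(\xi)$ is within $C/R_0$ of $\operatorname{diag}(I+\Pi T^tT\Pi,I)|_{\xi=e_N}\ge I$.

By (I) and Cauchy's estimates, the symbols $(\lambda,k\xi,\xi\otimes\xi)L^{-1}\operatorname{diag}(\Pi,I)$ satisfy Mikhlin's condition uniformly. Thus
$$\hat U=L^{-1}(\Pi\hat F_1,\hat F_2),\qquad\nabla\mathfrak p=(I-P)(F_1+\operatorname{Div}\sigma(U))$$
defines a solution in $\mathbb R^N$ satisfying (10).

### Step 2. Layer potentials

Fix a real $\xi'_0\neq0$ and put $s=|\xi_0'|$. The matrix $L$ is homogeneous in $(k,a^{1/2},\xi)$, so in Steps 2–4 we normalize $|\lambda|+s^2=1$.

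Let $\Gamma$ be the positively oriented boundary of
$$\mathcal O=\{0<|\tau|<R_1,\ \rho<\arg\tau<\pi-\rho\}.$$
Choose $\rho$ small and $R_1$ large, independently of $\lambda$ and $s$, with the following property. If $\xi'$ is complex with $|\xi'-\xi_0'|<\rho s$, and $\tau\notin\mathcal O$ has $\operatorname{Im}\tau\ge0$, then $\xi=(\xi',\tau)$ lies in (I) or (II). On $\Gamma$ we then have
$$|\xi|+|\Pi|+|L^{-1}|\le C,\qquad \operatorname{Im}\tau\ge c|\tau|,\qquad|\xi|\,|\Pi e_N|\le Cs.\tag{12}$$
The last bound follows from $\Pi e_N=(-\tau\xi',\xi'^2)/\xi^2$.

For $(\varphi,\psi)\in\mathbb C^N\times E'$ put
$$(\hat u,\hat W)=L(\xi)^{-1}\big(\Pi\varphi,(i\tau)^j\psi\big),\qquad \hat{\mathfrak p}=-\frac{i\xi\cdot(\varphi-T^tT\hat u-ikT^t\hat W)}{\xi^2},$$
$$(u,W,\mathfrak p)(x_N)=\frac1{2\pi}\oint_\Gamma e^{ix_N\tau}(\hat u,\hat W,\hat{\mathfrak p})\,d\tau .$$
We have $\xi\cdot\hat u=0$. The symbol of (8), applied to $(\hat u,\hat W,\hat{\mathfrak p})$, gives the polynomial $(\varphi,(i\tau)^j\psi)$, which contributes nothing to the contour integral. So $(u,W,\mathfrak p)$ is an exponentially decaying solution of the homogeneous equations (8) with $\nabla'$ replaced by $i\xi'$. Its boundary values are
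$$V(\xi')(\varphi,\psi):=\big(u(0),\partial_N^jW(0)\big)=\frac1{2\pi}\oint_\Gamma\big(\hat u,(i\tau)^j\hat W\big)\,d\tau .$$

The matrix $V$ is bounded and holomorphic on the ball $|\xi'-\xi'_0|<\rho s$. Moreover,
$$|V(\xi')(e_N,0)|\le Cs.\tag{13}$$
This is clear if $s\ge1/2$. Otherwise $|\lambda|\ge3/4$. For $v=(\Pi e_N,0)$, (12) gives on $\Gamma$
$$\lambda L^{-1}v=v-L^{-1}(L-\lambda)v=v+O(|\xi||v|)=v+O(s).$$
The only pole of $\Pi e_N$ in $\mathcal O$ is $\tau=i(\xi'^2)^{1/2}$, and its residue is $O(s)$. This proves (13).

### Step 3. Coercivity of the boundary matrix

Let $\xi'=\xi_0'$ and $(g_1,g_2)=V(\varphi,\psi)$. We claim that
$$|\varphi'|^2+s|\varphi_N|^2+|\psi|^2\le C\big(|(\varphi,g_1)|+|(\psi,g_2)|\big).\tag{14}$$

Put $Y=iT\hat u$ and $Z=i\tau\hat W+j\psi$. The second row of the system for $(\hat u,\hat W)$ reads
$$(\lambda+a+s^2)\hat W-i\tau Z-k\Theta Y=(1-j)\psi .\tag{15}$$
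As $\tau\to\infty$, (11) gives $\hat W=O(|\tau|^{j-2})$. The first row then gives $\hat u=O(|\tau|^{-2})$. If $j=1$, (15) gives $Z=O(|\tau|^{-2})$. These functions are rational in $\tau$, so we may deform $\Gamma$ to the real axis:
$$2\pi g_1=\int_{\mathbb R}\hat u\,d\tau,\qquad 2\pi g_2=\int_{\mathbb R}\hat W\,d\tau\ \ (j=0),\qquad 2\pi g_2=\int_{\mathbb R}Z\,d\tau\ \ (j=1).$$

Pair the first row with $\hat u$ and (15) with $\hat W$, and integrate over $\mathbb R$. Note that $(-i\tau Z,\hat W)=|Z|^2-j(Z,\psi)$. We obtain $b_1$ and $b_2$ of Lemma 4 in the Hilbert space $L^2(\mathbb R;E)$, with
$$x^2=\int|\hat u|^2,\qquad y^2=\int|\xi|^2|\hat u|^2,\qquad w^2=\int\Big[((a+s^2)\hat W,\hat W)+|Z|^2\Big].$$
Their moduli are $|b_1|=2\pi|(\varphi,g_1)|$ and $|b_2|=2\pi|(\psi,g_2)|$. Since $|\lambda|+s^2=1$, the lemma gives
$$\mathcal E:=\int_{\mathbb R}\big[(1+\tau^2)|\hat u|^2+|\hat W|^2+|Z|^2\big]d\tau\le C\big(|(\varphi,g_1)|+|(\psi,g_2)|\big).$$

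It remains to bound $\mathcal E$ from below. Integrating over $|\tau|\le1$ gives $|\psi|^2\le C\mathcal E$. For this use (15) if $j=0$, and $\psi=Z-i\tau\hat W$ if $j=1$.

The first row gives $|\Pi\varphi|\le C(1+\tau^2)|\hat u|+C(1+\tau^2)^{1/2}|\hat W|$. The even part in $\tau$ of $|\Pi\varphi|^2$ is
$$|\varphi|^2-\frac{|\xi'\cdot\varphi'|^2+\tau^2|\varphi_N|^2}{s^2+\tau^2}\ge\frac{\tau^2|\varphi'|^2+s^2|\varphi_N|^2}{s^2+\tau^2}.$$
Therefore
$$C\mathcal E\ge\int_{\mathbb R}\frac{|\Pi\varphi|^2}{1+\tau^2}\,d\tau\ge\frac{\pi}{1+s}\big(|\varphi'|^2+s|\varphi_N|^2\big).$$
This proves (14).

### Step 4. The Poisson kernel

By (14), $V(\xi_0')$ is invertible. Put $m=|g_1|+|g_2|$. Then (14) and Cauchy–Schwarz give $s|\varphi_N|\le Cm$. By (13),
$$V((\varphi',0),\psi)=(g_1,g_2)-\varphi_NV(e_N,0)=O(m).$$
Applying (14) to $((\varphi',0),\psi)$, we obtain
$$|\varphi'|+s|\varphi_N|+|\psi|\le Cm.\tag{16}$$

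Thus $V(\xi')\operatorname{diag}(I_{N-1},s^{-1},I)$ is bounded and holomorphic on the ball of radius $\rho s$, and has a bounded inverse at the centre. By Cauchy's estimate and a Neumann series, (16) persists on a ball $|\xi'-\xi_0'|<\rho's$, with $\rho'>0$ independent of $\lambda$ and $s$.

Write the solution of Step 2 with boundary values $(g_1,g_2)$ as
$$U=\mathcal K_1(\xi',x_N)g_1+\mathcal K_2(\xi',x_N)g_2.$$
It does not depend on the choice of $\Gamma$, which encloses all poles in the upper half-plane. By (12) and (16), $|\xi|\,|(\hat u,\hat W)|\le Cm$ on $\Gamma$. Also $\int_\Gamma|e^{ix_N\tau}||d\tau|\le C/x_N$. So, with $\partial=(i\xi',\partial_N)$, we have $|\partial^\alpha U|\le Cm/x_N$ for $1\le|\alpha|\le3$ on the smaller ball.

Apply Cauchy's estimates and undo the normalization. With $\mu=(|\lambda|+|\xi'|^2)^{1/2}$ and $\mathcal K=(\mathcal K_1,\mu^j\mathcal K_2)$, we get for real $\xi'\ne0$ and all multi-indices $\gamma$
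$$|\xi'|^{|\gamma|}\,\big|\partial_{\xi'}^\gamma\partial^\alpha\mathcal K(\xi',x_N)\big|\le C_\gamma\frac{\mu^{|\alpha|-1}}{x_N},\qquad1\le|\alpha|\le3.\tag{17}$$

No condition was imposed on the normal component of $g_1$. This is needed below, because for anisotropic $S$ reflection does not make the whole-space velocity tangential.

### Step 5. Existence and the estimate in the half-space

Replace $h$ by $(h',0)$, which has the same trace. By density we may assume that the data are finite sums of products $\phi_1(x')\phi_2(x_N)$, where $\hat\phi_1\in C_c^\infty(\mathbb R^{N-1}\setminus\{0\})$ and $\phi_2\in C_c^\infty([0,\infty))$. We may also assume that $F$ vanishes near the boundary. All functions below are then smooth and rapidly decreasing.

Let $U_0$ be the whole-space solution for the zero extension of $F$. Regarding $\mu$ as a tangential multiplier, put
$$d=\big(h-u_0,\ \mu^{-j}(\eta-\partial_N^jW_0)\big).$$
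We have $\mu=(|k|/\mu)|k|+\sum_{l<N}(\xi_l/\mu)\xi_l$. So Step 1 and Mikhlin's theorem bound $\|\mu^2d\|+\|\mu\partial_Nd\|$ by the right side of (10).

Let a tilde denote the tangential Fourier transform, and define
$$\tilde U_1(\xi',x_N)=\mathcal K(\xi',x_N)\tilde d(\xi',0)=-\int_0^\infty\partial_y\big[\mathcal K(\xi',x_N+y)\tilde d(\xi',y)\big]dy .$$
Then $U=U_0+U_1$, with the corresponding pressure, solves (8). By (17) and Mikhlin's theorem, with norms taken over $\mathbb R^{N-1}$,
$$\|(k\nabla,\nabla^2)U_1(\cdot,x_N)\|\le C\int_0^\infty\frac{\|\mu^2d(\cdot,y)\|+\|\mu\partial_Nd(\cdot,y)\|}{x_N+y}\,dy .$$
The kernel $(x_N+y)^{-1}$ is bounded on $L^q(0,\infty)$, by Hilbert's inequality. This bounds $\|(k\nabla,\nabla^2)U\|$, and hence $\|\operatorname{Div}\sigma(U)\|$.

Since $u\in L^q_\sigma$, the identity $\lambda u+\nabla\mathfrak p=F_1+\operatorname{Div}\sigma(U)$ is a Helmholtz decomposition. This bounds $\lambda u$ and $\nabla\mathfrak p$. The second equation of (8) bounds $(\lambda+a)W$, and hence $\lambda W$. So (10) holds, and passing to the limit gives existence for all data.

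### Step 6. Uniqueness

Let $U=(u,W)\in W^{2,q}$ and $U'=(u',W')\in W^{2,q'}$ have solenoidal velocities and homogeneous boundary values. The bilinear pairing of the left side of (8) for $U$ with $U'$ is
$$\int\Big[\lambda u\cdot u'+\nabla u:\nabla u'+S\nabla u\cdot S\nabla u'-k\big(W\cdot S\nabla u'+W'\cdot S\nabla u\big)+(\lambda+a)W\cdot W'+\nabla W:\nabla W'\Big].$$
This is symmetric in $U$ and $U'$. So existence for $q'$ implies uniqueness for $q$.

The condition on $\epsilon$ was used only through Lemma 4, so it is not needed when $E'=\{0\}$. Proposition 5 is proved. ∎

## 4. Proof of Theorem 1

### 4.1 Parts (i) and (iii)

For any $\epsilon\in(0,\pi/2)$ and $z\in\Sigma_\epsilon$, the problem $(z-\Delta)v=G$, $Bv=H$ in $\mathbb R^N_+$ satisfies the standard estimates
$$\|D_z^2v\|\le C(\|G\|+\|D_z^{2-j}H\|),\tag{18}$$
$$\|D^2_z\nabla v\|\le C(\|\nabla G\|+\|D_z^2H\|)\qquad(j=1).\tag{19}$$
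Indeed, (18) is the case $S=0$, $a=0$ of (10). For (19), the tangential derivatives of $v$ solve Neumann problems, and $\partial_Nv$ solves a Dirichlet problem with boundary value $H$. We use these estimates with $z=\lambda+a_i$, where the $a_i$ are the eigenvalues of $a$. Note that $|z|\ge c(|\lambda|+a_i)$.

**Removing the bound on $a$.** We claim that (8), with $E'=E$, $F_2=0$ and $\eta=0$, is uniquely solvable for every $a\ge0$, and that
$$\|D_\lambda^2u\|+\|\nabla\mathfrak p\|\le C(\|F_1\|+\|D^2_\lambda h\|)\tag{20}$$
with $C$ independent of $a$.

Let $m=\dim E$, and let $1=K_0<K_1<\dots<K_{m+1}$ be numbers to be chosen. For each $\lambda$, one of the $m+1$ intervals $(K_l,K_{l+1}]$ contains none of the ratios $a_i/|\lambda|$. Let $E'$ be spanned by the eigenvectors with $a_i\le K_l|\lambda|$. At most $(m+1)^2$ pairs $(l,E')$ occur, so we may assume that the pair is the same throughout the family.

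Split $W=W'+W''$ with $W'=\Theta W$. Then
$$W''=k(\lambda+a-\Delta_B)^{-1}(I-\Theta)S\nabla u.$$
The eigenvalues involved here exceed $K_{l+1}|\lambda|$, so (18) gives
$$\|k\operatorname{Div}S^*W''\|\le C_*K_{l+1}^{-1/2}\|k\nabla u\|.$$
The remaining equations are (8) for $(u,W')$ and the subspace $E'$, with force $F_1-k\operatorname{Div}S^*W''$. Proposition 5 applies with $K=K_l$. Choose the $K_l$ successively so that $C_{K_l}C_*K_{l+1}^{-1/2}\le1/2$. The contraction principle then proves the claim.

If all $a_i>K_1|\lambda|$, we may take $l=0$ and $E'=\{0\}$, and every $\epsilon\in(0,\pi/2)$ is allowed. So the rest of the proof also gives (iii), with any $\delta<1/K_1$.

**Return to $Q$.** Use (9). For $j=1$, apply (19) to the part of $Q_0$ generated by $G$. Apply (18), multiplied by $\lambda z^{-1/2}$, to the part generated by $H$. This gives
$$\|\lambda\nabla Q_0\|\le C(\|\nabla G\|+\|\lambda H\|+\|k\nabla H\|).$$
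For $j=0$, (18) gives $\|\lambda\nabla Q_0\|\le C\|kG\|$. Since $S$ is constant, (20) now yields the asserted bounds on $u$ and $\mathfrak p$.

Finally, $(\lambda+a-\Delta)Q=G+S\nabla u\in W^{1,q}$ and $BQ=H$, so $Q\in W^{3,q}$. Estimate (19) gives (4b). Estimate (18), multiplied by $k$, gives (4c) and the bound on $kD^2_{\lambda+a}Q$ in (5). The last term of (5) is bounded using $(a-\Delta)Q=G+S\nabla u-\lambda Q$.

### 4.2 Part (ii)

Either (4a) or (5) would imply
$$\|\lambda u\|_{L^q}\le C\big(\|f\|_{L^q}+\|D^1_\lambda G\|_{L^q}\big)\tag{21}$$
for all $(u,Q,\mathfrak p)\in C_c^\infty(\mathbb R^N_+)$ with $\operatorname{div}u=0$, where $f$ and $G$ are defined by (2). Apply this to $(u(rx),r^{-1}Q(rx),r\mathfrak p(rx))$ with parameter $r^2\lambda$, and let $r\to\infty$. This gives (21) for $a=0$. By continuity it holds on the closure of $\Sigma_\epsilon$, which contains $\lambda=-1+i\kappa$.

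Let $v,e$ attain the maximum in (3), and evaluate $T$ and $\Pi$ at $\xi=e$. Maximality gives $\Pi T^tTv=\kappa^2v$. Hence
$$u=ve^{ix\cdot e},\qquad Q=\kappa^{-1}Tv\,e^{ix\cdot e}$$
solve the homogeneous equations with $a=0$ and $\lambda=-1+i\kappa$, with $\mathfrak p$ a constant multiple of $e^{ix\cdot e}$.

Fix $0\ne\chi\in C_c^\infty(\mathbb R^N_+)$ and put $\chi_R=\chi(\cdot/R)$. Consider
$$u_R=\operatorname{Div}\big(-i\chi_R(v\otimes e-e\otimes v)e^{ix\cdot e}\big),\qquad \chi_RQ,\qquad\chi_R\mathfrak p .$$
Then $\operatorname{div}u_R=0$ and $\|u_R\|_{L^q}\ge cR^{N/q}$ for large $R$, while the right side of (21) is $O(R^{N/q-1})$. This is a contradiction, and Theorem 1 is proved. ∎

### 4.3 The operator formulation of [BM2]

In [BM2] the solution operators act on $\lambda h$, $k\nabla h$, $\nabla^2h$, and so on, as independent variables. This form follows from ours.

Let $m\in\{1,2\}$ and extend $v\in W^{m,q}(\mathbb R^N_+)$ to $\bar v$ by a higher-order reflection. Each derivative of $\bar v$ is a fixed $L^q$-bounded linear function of the same derivative of $v$. The identity
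$$\bar v=(\lambda-\Delta)^{-1}(\lambda\bar v-\operatorname{div}\nabla\bar v)$$
therefore defines a holomorphic left inverse $\mathcal J^m_\lambda$ of $D^m_\lambda$ on the full product of $L^q$ spaces. By Mikhlin's theorem, $D_\lambda^m\mathcal J^m_\lambda$ is R-bounded.

For the velocity, use $\mathcal J^2_\lambda$ for $h'$ and $\mathcal J^1_\lambda$ for $H$. The function $G$ enters (9) only through $\nabla G$ and Neumann or Dirichlet resolvents of its components.

For $Q$, in the range $a>0$, $|\lambda|\le c_0$, use $\mathcal J_\lambda^2$ for $h'$, $\mathcal J^1_1$ for $G$ and $\mathcal J^2_1$ for $H$. There $|\lambda+a_i|$ is comparable to $1$. So (4b) and (4c) control $kQ$, $\nabla Q$, $\nabla^2Q$ and $\nabla^3Q$, and hence all the norms in [BM2].

The resulting families are holomorphic, because (8) is a holomorphic family of isomorphisms. Cauchy's formula on circles of radius $c|\lambda|$, in a slightly larger sector, gives the R-bounds for their derivatives $\tau\partial_\tau$, where $\tau=\operatorname{Im}\lambda$.

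## 5. Proof of Theorem 2

We use two classical facts. First, let $A=-P\Delta$ be the Stokes operator, with domain $D(A)=W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma$. Then $\lambda+A$ is invertible for $\lambda\notin(-\infty,0]$ [FS].

Second, if $|\lambda|$ is bounded below or $a>0$, then $v=(\lambda+a-\Delta_B)^{-1}G$ satisfies
$$\|(1,\nabla,D_\lambda^2)v\|\le C\|G\|,\qquad\|J(1,D^2_\lambda)v\|\le C\|JG\|.\tag{22}$$
The first bound is the R-sectoriality of the Laplacian; see (18) and [DHP, §8]. It implies $\|\lambda\nabla v\|\le C\|JG\|$. For $j=0$, multiply by $k$. For $j=1$, use $D((1-\Delta_B)^{1/2})=W^{1,q}$. Elliptic regularity and interpolation then give the second bound.

Take $E'=E$, and put $\mathcal Y_q=D(A)\times D(\Delta_B)$. Define $\mathcal L_\lambda:\mathcal Y_q\to L^q_\sigma\times L^q$ by
$$\mathcal L_\lambda U=\big(\lambda u-P\operatorname{Div}\sigma(U),\ (\lambda+a-\Delta)W-kS\nabla u\big).$$
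To prove (6) on a set of parameters, it suffices to show there that $\mathcal L_\lambda$ is invertible and
$$\|(1,D^2_\lambda)U\|\le C\|\mathcal L_\lambda U\|.\tag{23}$$
Indeed, (22) bounds $F_1$ in (9) by $C(\|f\|+\|JG\|)$, and (23) then bounds $u$. Next, (22) with right side $G+S\nabla u$ bounds $Q$. The momentum equation bounds $\nabla\mathfrak p$.

### Step 1. Nonzero divergence in the model problems

In the setting of Proposition 5, suppose that $(U,\mathfrak p)$ satisfies (8) with $h=0$, except that $\operatorname{div}u$ need not vanish. Then
$$\|D^2_\lambda U\|+\|\nabla\mathfrak p\|\le C\big(\|F\|+\|D^{2-j}_\lambda\eta\|+\|D^1_\lambda\operatorname{div}u\|+\|\lambda(I-P)u\|\big).\tag{24}$$

To see this, put $v=(I-P)u$. In $\mathbb R^N$ we have $v=\nabla\Delta^{-1}\operatorname{div}u$. In $\mathbb R^N_+$ the same formula holds after extending $u_N$ oddly and the other components evenly, so that $\operatorname{div}u$ is extended evenly. Hence $\|\nabla^iv\|\le C\|\nabla^{i-1}\operatorname{div}u\|$ for $i=1,2$, and $v_N=0$ on the boundary. Now apply (10) to $(u-v,W)$, with $h=-v$.

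### Step 2. Localization

Fix $r_1>0$ and let $|\lambda|\ge r_1$, so that (24) applies with $K=|a|/r_1$. Concentrating test fields near a point shows that the constant (3) of each value $S(x)$ is at most $\kappa$. The same holds for the limit of $S$ at infinity, and after rotations. So the constant in (24) is uniform over all frozen coefficients.

Given $\delta>0$, choose a finite smooth partition of unity $(\chi_l)$ on $\overline\Omega$, with each $\nabla\chi_l$ compactly supported, such that the following hold.

- On $\operatorname{supp}\chi_l$, $S$ is within $\delta$ of a frozen coefficient $S_l$. If this support is unbounded, then also $|\nabla S|\le\delta$ on it.
- Either the support misses $\partial\Omega$, and we put $\Omega_l=\mathbb R^N$ and $\Phi_l=\mathrm{id}$. Or, after a rigid motion, $\Omega$ agrees near the support with $\{x_N>\gamma_l(x')\}$, where $\gamma_l\in C^3_c$ and $|\nabla\gamma_l|\le\delta$. In that case put $\Omega_l=\mathbb R^N_+$ and $\Phi_l(x)=(x',x_N-\gamma_l(x'))$.

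For $\Omega=\mathbb R^N_+$ take $\gamma_l=0$. Choose a ball $B_R$ containing the supports of all $\nabla\chi_l$ and all bounded patches, so large that $\Omega_R=\Omega\cap B_R$ is a Lipschitz domain.

Let $U\in\mathcal Y_q$, $F=\mathcal L_\lambda U$ and $\sigma=\sigma(U)$. Define $\mathfrak p$ by $\nabla\mathfrak p=(I-P)\operatorname{Div}\sigma$ and $\int_{\Omega_R}\mathfrak p=0$. Put
$$u_l=(\chi_l\nabla\Phi_l\,u)\circ\Phi_l^{-1},\qquad (W_l,\mathfrak p_l)=(\chi_lW,\chi_l\mathfrak p)\circ\Phi_l^{-1}.$$
Since $\det\nabla\Phi_l=1$, we have $\operatorname{div}u_l=(u\cdot\nabla\chi_l)\circ\Phi_l^{-1}$.

The operator $\mathcal C_lu=(I-P_{\Omega_l})u_l$ is compact from $L^q_\sigma(\Omega)$ to $L^q(\Omega_l)$. Indeed, for $\nabla\phi\in L^{q'}(\Omega_l)$,
$$\int_{\Omega_l}u_l\cdot\nabla\phi=\int_\Omega\chi_lu\cdot\nabla(\phi\circ\Phi_l)=-\int_\Omega(\phi\circ\Phi_l)\,u\cdot\nabla\chi_l .$$
Normalize $\phi$ to have mean zero on a fixed ball. By the theorems of Poincaré and Rellich, the functions $(\phi\circ\Phi_l)\nabla\chi_l$ with $\|\nabla\phi\|_{L^{q'}}\le1$ form a precompact subset of $L^{q'}$. This gives the compactness.

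The functions $U_l=(u_l,W_l)$ and $\mathfrak p_l$ satisfy the model system with coefficient $S_l$, zero boundary velocity, and some data $F_l,\eta_l$. For $j=0$ we have $\eta_l=0$. For $j=1$ we may take
$$\eta_l=\big[\nabla\gamma_l\cdot\nabla'(\chi_lW)+(\partial_N\chi_l-\nabla\gamma_l\cdot\nabla'\chi_l)W\big]\circ\Phi_l^{-1}.$$
By the product and chain rules, each error term of top order carries a factor $S-S_l$ or $\nabla\gamma_l$. The terms containing $\nabla S$ on an unbounded patch are also $O(\delta)$. All other error terms are of lower order and supported in $B_R$. Therefore
$$
\begin{aligned}
\|F_l\|+\|D_\lambda^{2-j}\eta_l\|+\|D^1_\lambda\operatorname{div}u_l\|\le{}& C\|F\|+C\delta\big(\|D^2_\lambda U_l\|+\|\nabla\mathfrak p_l\|\big)\\
&+C_\delta\|(U,kU,\nabla U,\mathfrak p)\|_{\Omega_R},
\end{aligned}
$$
with $C$ independent of $\delta$ and $l$.

Apply (24), fix $\delta$ so small that the $\delta$-term is absorbed on each patch, and sum over $l$. We obtain
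$$\mathcal N:=\|D^2_\lambda U\|+\|\nabla\mathfrak p\|\le C\Big(\|F\|+\|(U,kU,\nabla U,\mathfrak p)\|_{\Omega_R}+\sum_l\|\mathcal C_l(\lambda u)\|\Big).\tag{25}$$

### Step 3. The index, and part (a)

For fixed $\lambda\in\Sigma_\epsilon$, all terms on the right of (25) except $\|F\|$ are norms of compact operators applied to $U\in\mathcal Y_q$. So $\mathcal L_\lambda$ is semi-Fredholm. The same holds with $S$ replaced by $tS$, $0\le t\le1$. At $t=0$ the system decouples and is invertible. By continuity of the index, $\mathcal L_\lambda$ is Fredholm of index zero.

Now take $r_1=1$ and $|\lambda|\ge r\ge1$. Then
$$\|(U,kU,\nabla U,\sigma)\|\le Cr^{-1/2}\mathcal N,\qquad\|\nabla\sigma\|\le C\mathcal N,\qquad\lambda u=F_1+P\operatorname{Div}\sigma .$$
The maps $\sigma\mapsto\mathfrak p|_{\Omega_R}$ and $\sigma\mapsto\mathcal C_lP\operatorname{Div}\sigma$ do not depend on $\lambda$. They are compact from the reflexive space $W^{1,q}(\Omega)$ to $L^q$. Ehrling's lemma therefore gives, for every $\theta>0$,
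$$\|\mathfrak p\|_{\Omega_R}+\sum_l\|\mathcal C_lP\operatorname{Div}\sigma\|\le\theta\|\nabla\sigma\|+C_\theta\|\sigma\|.$$
This inequality does not involve $\lambda$, so it holds for families. Thus (25) becomes
$$\mathcal N\le C\|F\|+(C\theta+C_\theta r^{-1/2})\mathcal N .$$
Choose $\theta$ small and then $r$ large. This proves (23). So $\mathcal L_\lambda$ is injective, and hence invertible. Part (a) follows.

### Step 4. Bounded sets of parameters

Let $\Omega$ be bounded, or exterior with $S$ constant, and let $\lambda\in\Sigma_\epsilon$. If $U\in\mathcal Y_2$ and $\mathcal L_\lambda U=0$, test the two equations with $u$ and $W$. Lemma 4 applies with $Y=S\nabla u$, $y=\|\nabla u\|_{L^2}$ and $b_1=b_2=0$, and gives $U=0$. So $\mathcal L_\lambda$ is invertible for $q=2$.

Next let $1<q_1<q_2<\infty$. We claim that if $U\in\mathcal Y_{q_2}$ solves (8) with $F\in C_c^\infty(\Omega)$, then $U\in\mathcal Y_{q_1}$. This is clear for bounded $\Omega$.

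For exterior $\Omega$, take a smooth $\chi$ that vanishes on a ball containing $\mathbb R^N\setminus\Omega$ and equals $1$ near infinity. The function $u\cdot\nabla\chi$ has mean zero. Bogovskii's operator [G, Chapter III] gives $v\in W^{2,q_2}$, supported in an annulus, with $\operatorname{div}v=u\cdot\nabla\chi$. Then $(\chi u-v,\chi W,\chi\mathfrak p)$ solves the whole-space system with compactly supported data in $L^{q_2}$, and hence in $L^{q_1}$. The whole-space solution is given by the same multiplier for both exponents. This proves the claim.

For $q>2$, the claim shows that $\mathcal L_\lambda$ is injective. For $q<2$, it shows that $\mathcal L_\lambda$ has dense range. Since the index is zero, $\mathcal L_\lambda$ is invertible in both cases.

If $\Omega$ is bounded and $a>0$, this argument also covers $\lambda=0$. Indeed, $\mathcal L_0$ is a compact perturbation of $\mathcal L_1$. At $k=0$ the two equations decouple, and testing them shows that $\mathcal L_0$ is injective on $\mathcal Y_2$.

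The inverse $\mathcal L_\lambda^{-1}$ is holomorphic in $k$. Applying the above with a slightly smaller $\epsilon$, we get (23) on compact subsets of $\overline{\Sigma_\epsilon}\setminus\{0\}$, and in case (b) on compact subsets of $\overline{\Sigma_\epsilon}$. Together with (a), this proves (b) and the first assertion of (c).

### Step 5. Exterior domains near the origin

In an exterior $C^3$ domain, $A$ is injective and has a bounded $H^\infty$-calculus of angle zero. This is due to Noll and Saal [NS] for $N\ge3$, and to Abels [Ab] for $N=2$. Hence $A$ is R-sectorial of angle zero [KW].

We claim that for every $\theta>0$
$$\|\nabla u\|\le\theta\|u\|+C_\theta\|Au\|,\qquad u\in D(A).\tag{26}$$
It suffices to prove this for single functions. If it fails, there is a sequence $u_m$, bounded in $D(A)$, with $\|\nabla u_m\|=1$ and $Au_m\to0$. Since $A$ is injective, $u_m\rightharpoonup0$ in $W^{2,q}$.

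Write $Au_m=-\Delta u_m+\nabla\mathfrak p_m$, with $\mathfrak p_m$ of mean zero on $\Omega_R$, where $R$ is large. By Rellich's theorem, $u_m\to0$ in $W^{1,q}(\Omega_R)$ and $\mathfrak p_m\to0$ in $L^q(\Omega_R)$. With $\chi$ as in Step 4, the whole-space Stokes estimate gives
$$\|\nabla^2(\chi u_m)\|\le C\|-\Delta(\chi u_m)+\nabla(\chi\mathfrak p_m)\|+C\|\nabla\operatorname{div}(\chi u_m)\|\to0 .$$
By interpolation, $\nabla(\chi u_m)\to0$. Hence $\nabla u_m\to0$, a contradiction. This proves (26).

Now let $S=S_\beta$, $a>0$ and $|\lambda|\le r\le1$. Since $\operatorname{Div}S^*S\nabla u=\frac{\beta^2}2\Delta u$, the solution of (2) satisfies
$$\lambda u+\big(1+\tfrac{\beta^2}2\big)Au=P\big(f+\beta\operatorname{Div}(G-\lambda Q)\big).$$
R-sectoriality gives
$$\|\lambda u\|+\|Au\|\le C(\|f\|+\|\nabla G\|+\|\lambda\nabla Q\|).$$
By the first bound in (22), and by (26),
$$\|(1,\nabla)\lambda Q\|\le C(\|\lambda G\|+\|\lambda\nabla u\|)\le C\big(\|G\|+\theta\|\lambda u\|+C_\theta r\|Au\|\big).$$
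Choosing first $\theta$ and then $r$ small proves (7) for $|\lambda|\le r$. For $|\lambda|\ge r$ it follows from (6). ∎

## 6. Maximal regularity and proof of Corollary 3

Let $j=1$, and define $\mathcal A_{S,a}:X_1\to X_0$ by
$$\mathcal A_{S,a}(u,Q)=\big(P[-\Delta u+\operatorname{Div}S^*(\Delta-a)Q],\ (a-\Delta)Q-S\nabla u\big).$$
By Theorem 2(a), a shift of $\mathcal A_{S,a}$ is R-sectorial of angle less than $\pi/2$ on the UMD space $X_0$. In particular it is densely defined. By Weis's theorem [W], $\mathcal A_{S,a}$ has maximal $L^p$-regularity on bounded intervals, for $1<p<\infty$. In case (b), and under the hypotheses of (7), no shift is needed, so maximal regularity holds on $(0,\infty)$.

Put $X_\gamma=(X_0,X_1)_{1-1/p,p}$. Under the assumptions of Corollary 3,
$$X_\gamma\subset B^{2-2/p}_{q,p}\times B^{3-2/p}_{q,p}\subset\big(W^{1,q}\cap C_0\big)\times\big(W^{2,q}\cap C^1_0\big).$$
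Here $C_0$ and $C_0^1$ denote continuous and $C^1$ functions on $\overline\Omega$ which, with their first derivatives in the second case, vanish at infinity. So for real $z=(u,Q)\in X_\gamma$, the coefficient $x\mapsto S(Q(x))$ satisfies the hypotheses of Theorem 2, with $\kappa\le\sup|S(Q)|<\infty$.

System (1) has the form $z'+\mathcal A_{S(Q),0}\,z=\mathcal G(z)$, where
$$\mathcal G(z)=\Big(P\big[-u\cdot\nabla u+\operatorname{Div}\big(S(Q)^*\mathfrak F'(Q)-\nabla Q\odot\nabla Q\big)\big],\ -u\cdot\nabla Q-\mathfrak F'(Q)\Big).$$
By the embedding above, the map $z\mapsto(\mathcal A_{S(Q),0},\mathcal G(z))$ is a continuous polynomial from $X_\gamma$ to $\mathcal L(X_1,X_0)\times X_0$. In particular it is locally Lipschitz.

For such an equation, maximal regularity of the operator frozen at the initial value gives a unique local solution in $W^{1,p}(0,T;X_0)\cap L^p(0,T;X_1)$. This is the theorem of Clément–Li and Prüss; see [PS, Theorem 5.1.1]. Corollary 3 follows. ∎
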